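# Stopped-pion production of a dark fermion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutrino scattering experiments constrain a dark fermion $\chi$ through the combination $g=\sqrt{g_\chi g_f}$ of the couplings of a light mediator to neutrinos and to matter. We show that the same combination controls a more sensitive process: the mediator is emitted together with $\chi$ in pion decay at rest, and then decays to $e^+e^-$ inside a neutrino detector. We compute the rate in closed form and combine LSND data with existing bounds on short-lived mediators. The resulting limits hold for any ratio $g_\chi/g_f$. For a vector of mass 1.1–10 MeV and $m_V\le m_\chi\le50$ MeV we find $g_V<1.6\times10^{-7}$ at 90% C.L., two orders of magnitude below the COHERENT CsI+LAr reach. For a scalar of mass 2–10 MeV the corresponding limit is $g_S<(2.2\text{–}6.1)\times10^{-7}$. At $m_\chi=100$ MeV the limits are weaker by less than a factor of three.

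## I. Introduction

Coherent elastic neutrino-nucleus scattering (CE$\nu$NS) [1] has become a standard probe of light new physics since its observation by COHERENT [2]. A recoil measurement does not identify the outgoing neutral particle. It is therefore also sensitive to the up-scattering $\nu\mathcal N\to\chi\mathcal N$ into a dark fermion (DF).

This process was studied for a scalar mediator in Ref. [3] and for contact interactions in Ref. [4]. Candela, De Romeri and Papoulias [5] analyzed the COHERENT CsI and LAr data for light vector and scalar mediators, and obtained limits up to the kinematic endpoint $m_\chi\simeq53$ MeV. Reference [6] added other Lorentz structures, electron recoils in xenon, DUNE projections and DF decays inside the detector. CONUS+ data were used in Refs. [7, 8]. Most recently, Ref. [9] passed the COHERENT endpoint with atmospheric neutrinos at LZ. In all these searches the DF is produced by scattering, and the rate depends on the product of a neutrino coupling $g_\chi$ and a matter coupling $g_f$.

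Beam-dump experiments strongly constrain $g_f$. On their own they cannot bound the product, because a smaller $g_f$ can be offset by a larger $g_\chi$. In this paper we close that direction for mediators below 10 MeV that are lighter than the DF. A large $g_\chi$ makes stopped pions an intense source of mediators, and a small $g_f$ lets them reach a detector. The number of decays observed is then proportional to $g_\chi^2g_f^2$, exactly as the up-scattering rate is, but with a far larger coefficient.

The ingredients have precedents. Boson emission from the neutrino line in meson decay goes back to Majoron studies [10], and its enhancement for longitudinal vectors is discussed in Ref. [11]. Three-body meson decays were considered as a source of long-lived mediators in Ref. [12]. LSND data have been used to bound decays to $e^+e^-$ in Refs. [13, 14]. The closest methods are those of Ref. [15], which treat heavy neutral leptons, scalars and axion-like particles from decays at rest. To our knowledge, the application to the DF model and the resulting limit on $g_\chi g_f$ are new.

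Section II gives the production and decay rates, and Sec. III derives a lower bound on the LSND signal. The limits are presented and compared with earlier ones in Sec. IV. We conclude in Sec. V. All calculations are analytic, with details in three appendices.

## II. Production of a dark fermion in pion decay

We use the model of Ref. [5],

$$
\begin{aligned}
\mathcal L^V&=\big(g_\chi V_\mu\,\bar\chi\gamma^\mu P_L\nu_\alpha+\text{H.c.}\big)+g_fV_\mu\sum_{f=u,d,e}\bar f\gamma^\mu f,\\
\mathcal L^S&=\big(g_\chi S\,\bar\chi P_L\nu_\alpha+\text{H.c.}\big)+g_fS\sum_{f=u,d,e}\bar f f .
\end{aligned}\tag{1}
$$

As in that work, $g_\chi$ is the same for all neutrino flavors and $g_f$ is the same for quarks and electrons. We write $\phi=V,S$ and $g_\phi=\sqrt{g_\chi g_f}$. We consider the masses

$$
1.1~\text{MeV}\le m_\phi\le10~\text{MeV},\qquad m_\chi\ge m_\phi .\tag{2}
$$

The channel $\phi\to\chi\bar\nu$ is then closed. The mediator decays to $e^+e^-$, with a width that does not involve $g_\chi$:

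$$
\Gamma_V=\frac{g_f^2m_V}{12\pi}f_V,\qquad \Gamma_S=\frac{g_f^2m_S}{8\pi}f_S .\tag{3}
$$

Here $f_V=\beta(3-\beta^2)/2$, $f_S=\beta^3$ and $\beta=(1-4m_e^2/m_\phi^2)^{1/2}$.

The vertex responsible for up-scattering also induces

$$
\pi^+\to e^+\nu_e^*\to e^+\chi\,\phi .\tag{4}
$$

Let $E$ and $p$ be the energy and momentum of $\phi$ in the pion rest frame. Define

$$
w=m_\pi^2+m_\phi^2-2m_\pi E,\qquad \rho=\frac{m_\chi^2}{w},\qquad \Lambda=m_\mu\Big(1-\frac{m_\mu^2}{m_\pi^2}\Big)=45.1~\text{MeV}.
$$

The spectrum, normalized to $\Gamma(\pi^+\to\mu^+\nu_\mu)$, is derived in Appendix A. For $w>m_\chi^2$ it reads

$$
\frac{dB_\phi}{dE}=\frac{g_\chi^2\,p\,H_\phi(E)}{4\pi^2m_\pi^2\Lambda^2},\tag{5}
$$

$$
H_V=(1-\rho)^2\Big[(2+\rho)\,w+\frac23(1+2\rho)\frac{m_\pi^2p^2}{m_V^2}\Big],\qquad H_S=(1-\rho)^2\,w .\tag{6}
$$

There is no helicity suppression. For $m_\chi,m_\phi\ll m_\pi$ the totals are

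$$
B_V\simeq2.5\times10^{-3}\,g_\chi^2\,\frac{m_\pi^2}{m_V^2},\qquad B_S\simeq1.0\times10^{-2}\,g_\chi^2 .\tag{7}
$$

The measured pion branching fractions require $B_\phi\ll1$, so leading order is sufficient.

More mediators are produced by $\chi\to\nu\phi$, by muon decay and by processes involving $g_f$. These only add events, and we omit them. Our limits are thus independent of the fate of $\chi$.

## III. Data analysis

We use the LSND measurement of neutrino-electron scattering [16], which reports the following:

- The $\nu_e$ fluence from stopped muons, averaged over the detector, is $1.176\times10^{14}~\text{cm}^{-2}$.
- The fiducial volume contains $2.72\times10^{31}$ electrons, and the detector is 29.8 m from the source.
- Selected events are electron-like, have energies of 18–50 MeV, and satisfy $\cos\theta>0.9$ relative to the neutrino direction.
- After subtracting 59 background events, 242 remain, against 229 expected in the Standard Model (SM). An additional contribution is limited to 55 events at 90% C.L.

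LSND used the last number to bound the neutrino magnetic moment. We apply it to a general forward excess, as in Ref. [14].

For CH$_2$ of density $0.85~\text{g/cm}^3$, the fiducial volume is $\mathcal V=9.3\times10^7~\text{cm}^3$. All of it lies within $L=35$ m of the source [17]. A few percent of the stopped muons come from pions that decay in flight, so we take $\Phi_\pi=1.1\times10^{14}~\text{cm}^{-2}$ for the fluence associated with pions at rest.

Mediators leave the source isotropically and have decay length $\lambda=p/(m_\phi\Gamma_\phi)$. With detection efficiency $\epsilon$, the number of events satisfies

$$
N_\phi\ge\Phi_\pi\mathcal V\int dE\,\frac{dB_\phi}{dE}\,\epsilon\,\frac{e^{-L/\lambda}}{\lambda}.\tag{8}
$$

We integrate only over $0.3\le x\equiv2E/m_\pi\le0.7$. This corresponds to $20.9\le E\le48.9$ MeV, inside the LSND window.

**Short-lived mediators.** For the masses (2), searches for bosons that are produced from electrons and decay to $e^+e^-$ apply whatever the value of $g_\chi$. Electron beam dumps [18], NA64 and the electron magnetic moment exclude overlapping intervals of $g_f$. See Refs. [19, 20] for the vector, where $g_f=e\varepsilon$ in dark-photon notation, and Ref. [21] for the scalar. From these published contours we take one statement: for $1.1\le m_\phi\le10$ MeV, every surviving coupling obeys

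$$
g_f\le10^{-6}\,\frac{\text{MeV}}{m_\phi}.\tag{9}
$$

The boundary of Eq. (9) lies inside the region excluded by E137. A recent reanalysis weakens the E141 limit at 14–18 MeV (see Ref. [22]), above our mass range.

**Long-lived mediators.** In our window $p\ge18.4$ MeV. Equations (3) and (9) then give

$$
\lambda\ge\frac{8\pi p}{g_f^2m_\phi^2}\ge91~\text{m},\qquad e^{-L/\lambda}\ge0.68 .\tag{10}
$$

Absorption in the shielding is suppressed by $(g_f/e)^2<10^{-11}$ relative to that of photons and is negligible.

**Efficiency.** We count a pair only if one lepton carries at least 80% of the energy, or if the opening angle is below $12^\circ$. We assume that such a pair is selected as efficiently as a single forward electron. This is our one assumption about the detector response; a similar treatment appears in Ref. [14]. Appendix C then gives

$$
\epsilon\ge0.41\,a_\phi,\qquad a_V=0.11,\qquad a_S=0.29,\tag{11}
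$$

where $a_\phi$ is a lower bound on the fraction of pairs that are counted. For $m_\phi\le2$ MeV one may set $a_\phi=1$.

We now insert Eqs. (5), (10) and (11) into Eq. (8). The factor $p$ in the spectrum cancels against the one in $\lambda$, leaving

$$
N_\phi\ge K a_\phi\,\frac{g_\chi^2\,m_\phi\Gamma_\phi}{4\pi^2m_\pi^2\Lambda^2}\int dE\,H_\phi ,\qquad
K=0.41\times0.68\,\frac{\Phi_\pi\mathcal V}{\hbar c}\simeq1.45\times10^{32}~\text{MeV}^{-1}.\tag{12}
$$

Since $\Gamma_\phi\propto g_f^2$, the right-hand side depends on the couplings only through $g_\phi^4$. Any pair $(g_\chi,g_f)$ either violates Eq. (9), and is already excluded, or obeys Eq. (12). The requirement $N_\phi<55$ therefore bounds $g_\phi$ for every ratio of the two couplings.

Appendix B bounds the remaining integrals:

$$
\int dE\,H_V\ge0.97\,\frac{m_\pi^5}{12m_V^2}\,I_V,\qquad \int dE\,H_S\ge\frac{m_\pi^3}{2}\,I_S .\tag{13}
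$$

With $r=m_\chi^2/m_\pi^2$ and $v_1=\max(0.3,r)$,

$$
I_V=\int_{v_1}^{0.7}\!dv\,(1-v)^2\Big(1-\frac{3r^2}{v^2}+\frac{2r^3}{v^3}\Big),\qquad
I_S=\int_{v_1}^{0.7}\!dv\,\frac{(v-r)^2}{v}.\tag{14}
$$

Both decrease with $m_\chi$ and are positive for $m_\chi<116$ MeV.

## IV. Results

### A. Vector mediator

Equations (3), (12) and (13) give

$$
N_V\ge\frac{0.97\,Ka_V\,m_\pi^3}{576\pi^3\Lambda^2}\,f_VI_V\,g_V^4=1.15\times10^{30}\,f_VI_V\,g_V^4 .
$$

At 90% C.L., therefore,

$$
\boxed{\,g_V<8.3\times10^{-8}\,(f_VI_V)^{-1/4}\,}\tag{15}
$$

The factor $1/m_V^2$ from longitudinal emission cancels the factor $m_V^2$ in the decay probability, so the limit is nearly independent of $m_V$.

Table I lists values for $f_V=0.97$, a lower bound for $m_V\ge2$ MeV. They also hold for $1.1\le m_V\le2$ MeV, where $f_V\ge0.52$ is more than compensated by $a_V=1$.

**Table I.** Upper limits at 90% C.L., in units of $10^{-7}$ and rounded upward. They apply for $m_\chi\ge m_\phi$.

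| $m_\chi$ (MeV) | $I_V$ | $I_S$ | $g_V$ | $g_S$, $m_S=2$ MeV | $g_S$, $m_S=5$ MeV | $g_S$, $m_S=10$ MeV |
|---|---|---|---|---|---|---|
| $\le10$ | 0.105 | 0.196 | 1.5 | 5.3 | 3.1 | 2.2 |
| 30 | 0.102 | 0.165 | 1.5 | 5.5 | 3.2 | 2.2 |
| 50 | 0.0818 | 0.111 | 1.6 | 6.1 | 3.5 | 2.5 |
| 80 | 0.0192 | 0.0286 | 2.3 | 8.6 | 4.9 | 3.5 |
| 100 | 0.00167 | 0.00333 | 4.2 | 15 | 8.4 | 5.9 |

### B. Scalar mediator

The same steps give

$$
N_S\ge\frac{Ka_S\,m_\pi m_S^2}{64\pi^3\Lambda^2}\,f_SI_S\,g_S^4=1.45\times10^{27}\Big(\frac{m_S}{\text{MeV}}\Big)^2f_SI_S\,g_S^4 ,
$$

and hence

$$
\boxed{\,g_S<4.4\times10^{-7}\,\Big(\frac{\text{MeV}}{m_S}\Big)^{1/2}(f_SI_S)^{-1/4}\,}\tag{16}
$$

This result also shows that a strong vector limit survives without the longitudinal mode. The transverse modes contribute at least $\tfrac43H_S$ to $H_V$ (Appendix A), and their acceptance is at least $a_S$ (Appendix C). Moreover, $\Gamma_V\ge\tfrac23\Gamma_S$ at equal mass and coupling. They thus give at least $8/9$ of the scalar event bound, so $g_V$ obeys Eq. (16) to within 3% from transverse emission alone.

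Both limits depend on the experimental inputs through a fourth root:

- Attributing all 301 forward LSND events to the signal would weaken them by a factor of 1.5.
- A pair efficiency ten times smaller than Eq. (11) would weaken them by a factor of 1.8.
- Relaxing Eq. (9) by a factor $\xi$ would weaken them by $\exp[0.096(\xi^2-1)]$, which is 1.3 for $\xi=2$.

### C. Comparison to other constraints

The scattering limits are published as contours. To compare with them, we use the cross sections to determine the smallest coupling that each type of measurement can exclude.

For a heavy nucleus, with $u=|\mathbf q|^2$, the SM cross section and those of Ref. [5] are

$$
\begin{aligned}
\frac{d\sigma_{\rm SM}}{du}&=\frac{G_F^2Q_W^2F^2}{8\pi}\Big(1-\frac{u}{4E_\nu^2}\Big),\\
\frac{d\sigma_V}{du}&=\frac{9A^2F^2g_V^4}{4\pi(u+m_V^2)^2}\Big(1-\frac{u+m_\chi^2}{4E_\nu^2}\Big),\\
\frac{d\sigma_S}{du}&=\frac{\kappa^2A^2F^2g_S^4}{4\pi(u+m_S^2)^2}\,\frac{u+m_\chi^2}{4E_\nu^2}.
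\end{aligned}\tag{17}
$$

Here $F$ is the nuclear form factor, $Q_W\simeq A-Z$ is the weak charge, and $\kappa\simeq19$ is the scalar charge of a nucleon.

For Ar, Ge, I, Xe and Cs one has $A/Q_W<2$. The vector signal is therefore at most $72g_V^4/(G_Fu)^2$ times the SM rate at every recoil energy. An experiment with threshold $|\mathbf q|\ge q_0$, which needs a fractional excess $\delta$ to set a limit, can exclude only

$$
g_V\ge(\delta/72)^{1/4}\sqrt{G_F}\,q_0\simeq1.2\times10^{-6}\,\delta^{1/4}\,\frac{q_0}{\text{MeV}} .\tag{18}
$$

For the scalar we estimate the reach by multiplying by $\sqrt{3/\kappa}\simeq0.4$. This neglects the fourth root of a ratio of kinematic factors of order one.

Table II uses values of $q_0$ and $\delta$ that favor the scattering experiments. The LZ entry follows from Ref. [9], which uses a 5.4 keV threshold and expects 1712 background events, of which 0.11 are atmospheric CE$\nu$NS. An exclusion there needs about 90 signal events.

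**Table II.** Optimistic reach of nuclear-recoil measurements.

| Measurement | DF masses (MeV) | $q_0$ (MeV) | $\delta$ | $g_V$ | $g_S$ (estimate) |
|---|---|---|---|---|---|
| COHERENT CsI+LAr [5] | $<53$ | 30 | 0.1 | $2\times10^{-5}$ | $8\times10^{-6}$ |
| COHERENT Ge [23] | $<53$ | 15 | 0.1 | $1\times10^{-5}$ | $4\times10^{-6}$ |
| Reactor [7] and solar $^8$B | $\lesssim15$ | 8 | 0.1 | $5\times10^{-6}$ | $2\times10^{-6}$ |
| LZ, atmospheric [9] | also $>53$ | 36 | 800 | $2\times10^{-4}$ | $9\times10^{-5}$ |

Our vector limit improves on Ref. [5] by more than a factor of 100 in coupling, or $10^8$ in rate. It improves on every entry of Table II by at least a factor of 30, and by several hundred for $53<m_\chi\le100$ MeV.

For $2\le m_S\le10$ MeV, the estimated gain over Ref. [5] is a factor of 13–35. Relative to the best applicable entry of Table II, it is about 4 in the least favorable corner and about 60 or more for $53<m_\chi\le100$ MeV.

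Electron recoils do not change this conclusion. They require $E_\nu\ge m_\chi+m_\chi^2/2m_e>2.2$ MeV, which removes the $pp$ and $^7$Be fluxes behind the xenon limits of Ref. [6]. For other sources the signal relative to the SM is of order $g_\phi^4/(G_Fm_\phi^2)^2$ or less, which is below $10^{-2}$ throughout Table I.

Decays that follow an up-scattering [6] are tied to the same small production rate. For example, Eq. (17) gives $\sigma_V\le9A^2g_V^4/(4\pi m_V^2)$. At our limit, the entire CsI exposure of Ref. [5] would contain fewer than $10^{-3}$ nuclear up-scatterings, even with no recoil threshold.

One can also multiply separate bounds on the two couplings. For light $\chi$, take the optimistic values $B_\phi<10^{-8}$ from PIENU [24] and $g_f<10^{-8}$ from beam dumps. Equation (7) then gives $g_V\lesssim4\times10^{-7}(m_V/\text{MeV})^{1/2}$ and $g_S\lesssim3\times10^{-6}$. The limits in Table I are stronger than these by factors of about 3–8 and 6–14, respectively.

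The improvement is confined to the masses (2):

- For $m_\chi<m_\phi$, the mediator can decay invisibly near the source.
- For $m_\phi<2m_e$, it cannot decay to $e^+e^-$.
- Well above 10 MeV, short-lived mediators are still allowed and Eq. (9) fails.

Our argument also needs the couplings to $\nu_e$ and to electrons that are present in Eq. (1). It does not constrain a mediator whose only matter couplings are to quarks. Finally, we have not evaluated supernova or cosmological bounds, which rest on different assumptions and may be stronger in parts of this region.

## V. Conclusions

When the mediator is lighter than the dark fermion, emission in pion decay followed by $\phi\to e^+e^-$ probes the same product of couplings as neutrino up-scattering. We computed this signal with the full dependence on both new masses and bounded it from below at LSND.

Combined with existing searches for short-lived mediators, the LSND data give Eqs. (15) and (16) for mediator masses of 1.1–10 MeV and any ratio $g_\chi/g_f$. These limits supersede the COHERENT, CONUS+ and LZ up-scattering limits on the model (1) for the masses in Table I. For a vector mediator with $m_\chi\le50$ MeV, they restrict up-scattering to less than $10^{-7}$ of the SM CE$\nu$NS rate at present thresholds.

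## Appendix A: Details of the decay rate calculation

Let $P$, $p_e$, $k$ and $l$ be the momenta of $\pi^+$, $e^+$, $\chi$ and $\phi$. Set $C=\sqrt2\,G_FV_{ud}f_\pi$, with $f_\pi\simeq130$ MeV. The normalizing width is

$$
\Gamma(\pi^+\to\mu^+\nu_\mu)=\frac{C^2m_\pi\Lambda^2}{16\pi}.\tag{A1}
$$

At leading order a single diagram contributes to the process (4), with a virtual neutrino of momentum $q=k+l=P-p_e$. Up to a phase,

$$
\mathcal M=Cg_\chi\,\bar u(k)\,\mathcal O\,\frac{\gamma\cdot q}{q^2}\,(\gamma\cdot P)\,P_Lv(p_e),
$$

where $\mathcal O=\gamma\cdot\varepsilon^*$ for the vector and $\mathcal O=1$ for the scalar.

We neglect $m_e$ in production. The Dirac equation then gives $(\gamma\cdot P)P_Lv=(\gamma\cdot q)P_Lv$, and the propagator cancels:

$$
\mathcal M=Cg_\chi\,\bar u(k)\,\mathcal O\,P_Lv(p_e).\tag{A2}
$$

The $\chi e^+$ system has invariant mass squared $w$ and two-body phase space $(1-\rho)/8\pi$. The mediator phase space is $p\,dE/4\pi^2$. Hence

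$$
\frac{d\Gamma}{dE}=\frac{p\,(1-\rho)}{64\pi^3m_\pi}\Big\langle\sum|\mathcal M|^2\Big\rangle ,\tag{A3}
$$

where the brackets denote the average over directions in the $\chi e^+$ rest frame.

### 1. Vector mediator

Summing over spins and polarizations gives

$$
\sum|\mathcal M|^2=C^2g_\chi^2\Big[2k\cdot p_e+\frac{4(k\cdot l)(p_e\cdot l)}{m_V^2}\Big],\qquad 2k\cdot p_e=w(1-\rho).
$$

In the $\chi e^+$ frame,

$$
k^0=\tfrac12\sqrt w\,(1+\rho),\qquad p_e^0=|\mathbf k|=\tfrac12\sqrt w\,(1-\rho),\qquad |\mathbf l|^2=m_\pi^2p^2/w .
$$

Using $(l^0)^2=|\mathbf l|^2+m_V^2$, the angular average is

$$
\begin{aligned}
\langle(k\cdot l)(p_e\cdot l)\rangle&=k^0p_e^0(l^0)^2-\tfrac13|\mathbf k|^2|\mathbf l|^2\\
&=\frac{1-\rho}{4}\Big[\frac23(1+2\rho)m_\pi^2p^2+(1+\rho)\,w\,m_V^2\Big].
\end{aligned}
$$

Thus $(1-\rho)\langle\sum|\mathcal M|^2\rangle=C^2g_\chi^2H_V$. Dividing Eq. (A3) by Eq. (A1) gives Eq. (5).

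The averaged fermion tensor is a combination of $g^{\mu\nu}$ and $Q^\mu Q^\nu$, with $Q=k+p_e$. The first structure contributes equally to the three polarizations and produces the term $(2+\rho)w$ in Eq. (6). The second contributes only to the longitudinal mode. The transverse part of $H_V$ is therefore $\tfrac23(2+\rho)H_S\ge\tfrac43H_S$.

### 2. Scalar mediator

Here $\sum|\mathcal M|^2=2C^2g_\chi^2\,k\cdot p_e=C^2g_\chi^2\,w(1-\rho)$. Equations (A1) and (A3) give Eq. (5) with $H_S=(1-\rho)^2w$.

## Appendix B: Spectral integrals

Let $\mu=m_\phi^2/m_\pi^2\le0.0052$ and $v=1-x$. Then

$$
w/m_\pi^2=v+\mu\ge v,\qquad \rho\le r/v,\qquad p^2=\tfrac14m_\pi^2(x^2-4\mu),\qquad |dE|=\tfrac12m_\pi|dv|.
$$

We keep only the range $v\ge r$.

For the vector,

$$
H_V=\frac{m_\pi^4}{6m_V^2}(1-\rho)^2\Big[(1+2\rho)(x^2-4\mu)+6\mu(2+\rho)\frac{w}{m_\pi^2}\Big].
$$

Since $2+\rho\ge1+2\rho$, the bracket is at least $(1+2\rho)[x^2-\mu(6x-2)]$. The inequality $(3x-2)^2\ge0$ gives $6x-2\le\tfrac92x^2$, so the bracket is at least $0.97\,(1+2\rho)x^2$. Finally, $(1-\rho)^2(1+2\rho)=1-3\rho^2+2\rho^3$ decreases on $[0,1]$, so replacing $\rho$ by $r/v$ can only lower it.

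For the scalar, $H_S=(w-m_\chi^2)^2/w$ increases with $w$, so $H_S\ge m_\pi^2(v-r)^2/v$. This proves Eq. (13).

The entries of Table I follow from

$$
I_V=\Big[-\frac{(1-v)^3}{3}+3r^2\Big(\frac1v+2\ln v-v\Big)+2r^3\Big(\frac2v-\frac1{2v^2}+\ln v\Big)\Big]_{v_1}^{0.7},
$$

$$
I_S=\Big[\frac{v^2}{2}-2rv+r^2\ln v\Big]_{v_1}^{0.7}.
$$

## Appendix C: Detector-specific quantities for LSND

**Single-electron efficiency.** LSND obtained $\sigma=10.1\times10^{-45}(E_\nu/\text{MeV})~\text{cm}^2$ from 191 $\nu_ee$ events [16]. With $\langle E_\nu\rangle=31.7$ MeV, the fluence and target number of Sec. III correspond to 1024 interactions. The overall efficiency is therefore 0.187.

This number includes the energy cut, which we impose separately. The recoil spectrum does not increase with recoil energy, and $\sigma\propto E_\nu$. The cut thus retains at most a fraction $\langle(E_\nu-18~\text{MeV})_+\rangle/\langle E_\nu\rangle$ of the events. For the spectrum $12z^2(1-z)$, with $z=2E_\nu/m_\mu$ and threshold $z_0=0.341$, this fraction is

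$$
\frac{0.6-z_0+z_0^4-0.6z_0^5}{0.6}=0.45 .
$$

The remaining cuts, including the angular one, have efficiency at least $0.187/0.45\simeq0.41$.

**Pair kinematics.** Let $\beta_\phi=p/E$, and let $\theta^*$ be the decay angle in the mediator frame. The lepton energy fractions and their angles to the flight direction are

$$
y_\pm=\tfrac12(1\pm\beta_\phi\beta\cos\theta^*),\qquad
\tan\theta_\pm=\frac{m_\phi}{E}\,\frac{\beta\sin\theta^*}{\beta_\phi\pm\beta\cos\theta^*}.\tag{C1}
$$

One lepton carries at least 80% of the energy when $|\cos\theta^*|\ge c\equiv0.6/(\beta_\phi\beta)$.

For such a pair, $\beta|\cos\theta^*|\ge0.6$ and $\beta\sin\theta^*\le0.8$. In our window $m_\phi/E\le0.48$ and $\beta_\phi\ge0.87$. The leading lepton therefore lies within $15^\circ$ of the flight direction, which points away from the source. For comparison, recoil electrons above 18 MeV lie within $14^\circ$ of the neutrino direction. The LSND angular resolution is $17^\circ$, and its cut is at $26^\circ$.

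**Masses from 2 to 10 MeV.** The function $(\beta_\phi\beta)^2=(1-m_\phi^2/E^2)(1-4m_e^2/m_\phi^2)$ increases with $E$ and is concave in $m_\phi^2$. Its minimum therefore occurs at $E=20.9$ MeV and at one of the two endpoint masses. The values there are 0.732 and 0.763, so $c<0.71$.

For each mediator helicity the decay distribution is proportional to $1+b\cos^2\theta^*$, with

- $b=0$ for the scalar;
- $b=\beta^2/(2-\beta^2)$ for a transverse vector;
- $b=-\beta^2$ for a longitudinal vector.

Interference between helicities vanishes after the azimuthal integration. The fraction of decays with $|\cos\theta^*|\ge c$ is

$$
\frac{1-c+b(1-c^3)/3}{1+b/3},
$$

which increases with $b$. At $c=0.71$ it equals 0.29 for $b=0$ and exceeds 0.11 for $b=-1$. These are the values in Eq. (11).

**Masses up to 2 MeV.** Here $\beta_\phi^2-\beta^2\ge0.25$, so both leptons move forward. With $t=\beta\sin\theta^*$, Eq. (C1) gives

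$$
\theta_++\theta_-\le\frac{m_\phi}{E}\,\frac{2\beta_\phi t}{\beta_\phi^2-\beta^2+t^2}\le\frac{m_\phi}{E\sqrt{\beta_\phi^2-\beta^2}}<0.2~\text{rad}<12^\circ .
$$

Every pair is then counted, and $a_\phi=1$.
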